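\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\newtheorem{Def}{Definition}[section]
\newtheorem{Bsp}[Def]{Example}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Coker}{{\rm Coker}}
\newcommand{\Img}{{\rm Im}}
\newcommand{\Susp}{{\rm Susp}}
\newcommand{\Tot}{{\rm Tot}}
\newcommand{\Tw}{{\rm Tw}}
\newcommand{\Modcat}{\mbox{\rm -Mod}}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\begin{document}

\begin{center}
{\Large\bf Grothendieck categories, symmetric subcategories\\ and tilting recollements}
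\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every good tilting module over a ring $A$, with endomorphism ring $B$, determines a Grothendieck category $\G$ such that $\D(B)$ is a recollement of $\D(\G)$ and $\D(A)$. For each $n\ge1$, the $n$-symmetric subcategories of an arbitrary module category are classified by morphisms to dg rings. Both results follow from a Morita theorem that decides when the derived category of a dg ring is the derived category of its discrete modules.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

By Happel's theorem \cite{Ha}, a finitely generated tilting module induces an equivalence of derived categories. An infinitely generated good tilting module induces a recollement instead \cite{BMT}, and the central problem is to identify its left term. In projective dimension one, this term comes from a homological ring epimorphism \cite{CX1}. In higher dimension it need not \cite{CX2}. It can always be described by a dg algebra \cite{Ya,BP}. Chen and Xi \cite{CX} showed that it is the derived category of an exact category of a new kind, called a symmetric subcategory. Pan and Xu \cite{PX} recently extended this to big tilting complexes.

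We begin with the two definitions involved.

\begin{Def}\label{basic}\rm
(1) A module $T$ over a ring $A$ is a \emph{good $n$-tilting module} if it has projective dimension at most $n$, if $\Ext^j_A(T,T^{(I)})=0$ for all $j\ge1$ and all sets $I$, and if $A$ has a coresolution $0\to A\to T_0\to\cdots\to T_n\to0$ by summands of finite direct sums of copies of $T$.

(2) \cite{CX} A full additive subcategory $\E$ of $R\Modcat$ is \emph{$n$-symmetric} if it is closed under extensions, products and coproducts, and if it contains both ends of every exact sequence
$$0\lra X\lra M_n\lra\cdots\lra M_0\lra Y\lra0\qquad\mbox{with all }M_i\in\E.$$
\end{Def}

The work of Chen and Xi leaves two questions. Their subcategory is abelian only when the left term comes from a homological ring epimorphism. Is the left term nevertheless always the derived category of an \emph{abelian} category? Further, $1$-symmetric subcategories correspond to ring epimorphisms $R\to C$ with $\Tor_1^R(C,C)=0$ (see \cite{GP,GL,Sc} and \cite[Remark 3.2]{CX}). What do $n$-symmetric subcategories correspond to? This article answers both questions.

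\begin{Theo}\label{main}
Let $T$ be a good $n$-tilting $A$-module, $n\ge1$, with endomorphism ring $B$. There are a locally finitely presented Grothendieck category $\G$, a left exact functor $\Gamma:\G\to B\Modcat$ and a recollement
$$\xymatrix@C=1.6cm{\D(\G)\ar[r]^{\mathbb R\Gamma}&\D(B)\ar[r]^{G}\ar@/^1.3pc/[l]\ar@/_1.5pc/[l]&\D(A)\ar@/^1.3pc/[l]\ar@/_1.5pc/[l]}\vspace{2mm}$$
with $G=T\otimes^{\mathbb L}_B-$. Moreover:

$(1)$ $\Gamma$ is an equivalence from the category of $\Gamma$-acyclic objects of $\G$ to
$$\E=\{Y\in B\Modcat\mid\Tor^B_i(T,Y)=0\mbox{ for all }i\ge0\}.$$

$(2)$ Let $P$ be a deleted projective resolution of $_AT$ of length $n$. The cohomological dimension of $\Gamma$ is the least $c\ge0$ such that $H^i(\Hom_A(P,A)\otimes_AT)=0$ for all $i\ge c+2$. In particular $c\le n-1$. The subcategory $\E$ is $(c+1)$-symmetric.
\end{Theo}

Thus Happel's theorem extends to all good tilting modules within derived categories of Grothendieck categories. The category $\G$ behaves like the category of quasi-coherent sheaves on an open subscheme of an affine scheme, with $\Gamma$ as global sections. The criterion of \cite{CX2} for a ring epimorphism is the case $c=0$. Theorem \ref{general} proves the corresponding result for a larger class of recollements.

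The second answer is stated in terms of dg rings. Morphisms from a ring to a dg ring, and their restriction functors $\varphi_*$, are recalled in Section \ref{s21}.

\begin{Def}\label{dg}\rm
Let $S$ be a dg ring and $n\ge1$. An object $M\in\D(S)$ is \emph{discrete} if $H^i(M)=0$ for $i\ne0$. The discrete objects form a full subcategory $\E(S)$.

(1) $S$ is \emph{coconnective} if $H^i(S)=0$ for $i<0$. It is \emph{aspherical} if in addition $\Hom_{\D(S)}(M,N[i])=0$ for $i<0$ and $M,N\in\E(S)$.

(2) $S$ is \emph{$n$-split} if every $N\in\D(S)$ with $H^i(N)=0$ for $0<i<n$ can be truncated at $0$. This means that some morphism $N'\to N$ in $\D(S)$ is bijective on $H^i$ for $i\le0$, with $H^i(N')=0$ for $i>0$.

(3) A morphism $\varphi:R\to S$ from a ring is an \emph{$n$-epimorphism} if $S$ is coconnective and $n$-split, and
$$\Hom_{\D(S)}(M,N[i])\lra\Hom_{\D(R)}(\varphi_*M,\varphi_*N[i])$$
is bijective for $i\le1$ and $M,N\in\E(S)$.
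\end{Def}

Call $\varphi:R\to S$ and $\varphi':R\to S'$ \emph{equivalent} if $\varphi'_*\Psi\simeq\varphi_*$ for some triangle equivalence $\Psi:\D(S)\to\D(S')$.

\begin{Theo}\label{class}
For every ring $R$ and every $n\ge1$, the assignment $\varphi\mapsto\varphi_*\E(S)$ is a bijection from the equivalence classes of $n$-epimorphisms $\varphi:R\to S$ to the $n$-symmetric subcategories of $R\Modcat$. If $\E$ corresponds to $\varphi$, there is a triangle equivalence $\D(\E)\simeq\D(S)$ that identifies the canonical functor $\D(\E)\to\D(R)$ with $\varphi_*$.
\end{Theo}

The definition of a symmetric subcategory involves no generator and no smallness condition. Both turn out to be automatic.

\begin{Koro}\label{cor}
Let $\E$ be an $n$-symmetric subcategory of $R\Modcat$, $n\ge1$.

$(1)$ $\E$ is closed under direct limits and pure submodules. There is $W\in\E$ with $\Ext^1_R(W,\E)=0$ such that $M\in\E$ if and only if there is an exact sequence $W^{(I_n)}\to\cdots\to W^{(I_0)}\to M\to0$.

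$(2)$ $\D(\E)$ has a compact generator, and $\D(\E)\to\D(R)$ has a left and a right adjoint. This functor is the left half of a recollement if and only if the corresponding $n$-epimorphism is homological.
\end{Koro}

The common source of Theorems \ref{main} and \ref{class} is the following Morita theorem. We write $\D^{\ge m}(S)$ and $\D^{\le m}(S)$ for the objects whose cohomology lies in the indicated degrees.

\begin{Theo}\label{morita}
The following are equivalent for a dg ring $S$.

$(1)$ $S$ is aspherical.

$(2)$ There are an idempotent complete exact category $\mathscr C$ and a triangle equivalence $\D(\mathscr C)\to\D(S)$ that maps $\mathscr C$ onto $\E(S)$, complexes in degrees $\ge0$ into $\D^{\ge0}(S)$, and complexes in degrees $\le0$ into $\D^{\le0}(S)$.

If these hold and $S$ has bounded cohomology, then $\D(S)$ is the derived category of a locally finitely presented Grothendieck category.
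\end{Theo}

The main step is to rebuild $S$ as a complex of discrete modules, formed from successive left approximations. This complex corepresents cohomology already in the homotopy category, so unbounded complexes need no separate treatment. Compact objects of this shape go back to J\o rgensen's work on complexes of projectives \cite{Jo1}; see also \cite{Kr,St} for compact generation in the presence of purity. The word ``aspherical'' refers to the $K(\pi,1)$ conditions that Positselski \cite{Po1} studied for bounded derived categories of exact categories. For kernels of big tilting complexes, the closure properties in Corollary \ref{cor}(1) were observed in \cite{PX}.

Two limits of the results should be noted. Tilting modules that are not good are not treated. The Grothendieck description is proved only for dg rings with bounded cohomology, whereas Theorem \ref{class} has no such restriction.

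Section \ref{s2} collects the known results that we use. Section \ref{s3} studies discrete modules and proves Theorem \ref{morita}. Section \ref{s4} contains the remaining proofs and some examples.

\section{Preliminaries}\label{s2}

Modules are left modules unless stated otherwise, and $gf$ means $f$ followed by $g$. The endomorphism ring of a tilting module acts on its right. For a complex $Y$, the brutal truncations are $Y^{\ge k}$ and $Y^{\le k}$, and the soft truncation is $\tau^{\le k}Y$. Numbered references to \cite{CX} are to its first arXiv version.

\subsection{Dg rings, recollements and $t$-structures}\label{s21}

A dg ring is a dg algebra over $\mathbb Z$; see \cite{Ke1} for background. We have $\Hom_{\D(S)}(S,M[i])=H^i(M)$, and $S$ generates $\D(S)$ as a localising subcategory. Cohomology turns the homotopy colimit $Z$ of a sequence $(Z_t)$ into a direct limit. There is also the Milnor sequence
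$$0\lra{\varprojlim}^1\Hom(Z_t,N[-1])\lra\Hom(Z,N)\lra\varprojlim\Hom(Z_t,N)\lra0.$$

A \emph{morphism} $\varphi:R\to S$ from a ring to a dg ring is a pair of dg ring homomorphisms $R\leftarrow\widetilde R\to S$, of which the first is a quasi-isomorphism. After replacing $\widetilde R$ by $\tau^{\le0}\widetilde R$, we always assume that $\widetilde R^i=0$ for $i>0$. Restriction and the equivalence $\D(\widetilde R)\simeq\D(R)$ give a functor $\varphi_*:\D(S)\to\D(R)$ that preserves cohomology. It has a right adjoint, and a left adjoint $\varphi^*$ with $\varphi^*R\simeq S$. We call $\varphi$ \emph{homological} if $\varphi_*$ is fully faithful.

Recollements are meant in the sense of \cite{BBD}. Their left halves are the fully faithful triangle functors $i_*$ that have a left adjoint $i^*$ and a right adjoint $i^!$.

\begin{Lem}[\cite{NS}, {\cite[Proposition 2.5]{BS}}]\label{epi}
If $i_*:\mathscr Y\to\D(R)$ is the left half of a recollement, there is a homological morphism $\varphi:R\to S$ with $\Img(\varphi_*)=\Img(i_*)$. In particular $\varphi_*S\simeq i_*i^*R$.
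\end{Lem}

Let $\Susp(S)$ be the smallest full subcategory of $\D(S)$ that contains $S$ and is closed under coproducts, extensions and $[1]$. For a ring $R$ it equals $\D^{\le0}(R)$. If $S\in\D^{\le c}(S)$, then $\Susp(S)\subseteq\D^{\le c}(S)$.

\begin{Lem}[\cite{AJS}, {\cite[Theorem 8.31]{SS}}]\label{heart}
The pair $(\Susp(S),\D^{\ge0}(S))$ is a $t$-structure on $\D(S)$. Its heart $\G(S)=\Susp(S)\cap\D^{\ge0}(S)$ is a locally finitely presented Grothendieck category.
\end{Lem}

\subsection{Derived categories of exact categories}

All our exact categories are idempotent complete. A complex over an exact category $\E$ is \emph{strictly exact} if it is spliced from conflations. The category $\D(\E)$ is the quotient of the homotopy category $\K(\E)$ by these complexes. We use three standard facts.

\begin{Lem}\label{exact}
$(1)$ {\rm\cite{Ke2}} For $M,N\in\E$, the group $\Hom_{\D(\E)}(M,N[i])$ is zero for $i<0$, is $\Hom_\E(M,N)$ for $i=0$, and is $\Ext^1_\E(M,N)$ for $i=1$.

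$(2)$ {\rm\cite{Dy}, \cite{Jo2}} Let $\E$ be a full additive extension-closed subcategory of a triangulated category, with $\Hom(M,N[-1])=0$ for $M,N\in\E$. Then the triangles with all three terms in $\E$ are the conflations of an exact structure.

$(3)$ {\rm\cite[Proposition A.5.6]{Po2}}, dual form. Let $\E$ be a subcategory of an abelian category $\G$, closed under extensions, summands and cokernels of monomorphisms. Suppose that for some $c$, every object of $\G$ has a coresolution of length at most $c$ by objects of $\E$. Then $\D(\E)\to\D(\G)$ is an equivalence.
\end{Lem}

Let $h$ be an additive functor from an additive category $\E$ to abelian groups. A \emph{coresolution} of $h$ is a complex $X$ over $\E$ in degrees $\ge0$, together with a cycle $e\in h(X^0)$, such that
$$\cdots\lra\Hom(X^1,N)\lra\Hom(X^0,N)\lra h(N)\lra0$$
is exact for all $N\in\E$. The last map is $f\mapsto h(f)(e)$.

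\begin{Lem}\label{cores}
Let $(X,e)$ be a coresolution of $h$.

$(1)$ Evaluation at $e$ is a quasi-isomorphism $\Hom^\bullet(X,Y)\to h(Y)$ for every complex $Y$ over $\E$.

$(2)$ Suppose that $\E$ is exact and has coproducts, that $h$ preserves coproducts, and that a complex $Y$ is strictly exact if and only if $h(Y)$ is exact. Let $F:\K(\E)\to\D(S)$ be a triangle functor with a natural isomorphism $H^0(FY)\simeq H^0(hY)$. If the morphism $S\to FX$ given by $e$ is invertible, then $F$ induces an equivalence $\D(\E)\to\D(S)$.
\end{Lem}

\begin{proof}
(1) The claim holds for stalk complexes by definition, and hence for bounded complexes. The term $\Hom^d(X,Y)$ depends only on $Y^{\ge d}$, so the claim holds for bounded-above complexes. For arbitrary $Y$, both sides are the inverse limits of their values on the complexes $Y^{\le b}$. The transition maps are surjective, so the map of limits is a quasi-isomorphism.

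(2) By shifting, $H^i(FY)\simeq H^i(hY)$ for all $i$. Thus $F$ preserves coproducts, and its kernel consists of the strictly exact complexes. By (1) and the hypothesis on $e$, the map
$$\Hom_{\K(\E)}(Y',Y)\lra\Hom_{\D(S)}(FY',FY)$$
is bijective for $Y'=X$ and all $Y$. It is therefore bijective for all $Y'$ in the localising subcategory $\mathscr L$ generated by $X$. Hence $F$ restricts to an equivalence $\mathscr L\to\D(S)$, and $\mathscr L$ is left orthogonal to the strictly exact complexes. In particular $\mathscr L\to\D(\E)$ is fully faithful.

Given $Y$, choose $Y'\in\mathscr L$ with $FY'\simeq FY$ and lift this isomorphism to $Y'\to Y$. Its cone is strictly exact. So $\mathscr L\to\D(\E)$ is also dense, and the claim follows.
\end{proof}

\section{Discrete modules over dg rings}\label{s3}

In this section $S$ is a dg ring, and $\Hom$ without a subscript is taken in $\D(S)$.

\subsection{Killing cohomology and split dg rings}

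\begin{Lem}\label{kill}
Let $S$ be coconnective, $Z\in\D^{\ge0}(S)$ and $1\le n\le\infty$. There is a morphism $a:Z\to Z_{(n)}$ with the following properties.

$(1)$ $Z_{(n)}\in\D^{\ge0}(S)$, $H^i(Z_{(n)})=0$ for $0<i<n$, and $H^0(a)$ is injective.

$(2)$ If $H^i(N)=0$ for $0<i<n$, then every morphism $Z\to N$ factors through $a$.

$(3)$ If $H^i(N)=0$ for $0\le i<n$, then $\Hom(S_{(n)},N)=0$.
\end{Lem}

\begin{proof}
Put $Z_0=Z$. Let $P_t$ be the coproduct of one copy of $S[-i]$ for each element of $H^i(Z_t)$, $0<i<n$, and let $Z_{t+1}$ be the cone of the tautological morphism $P_t\to Z_t$. Define $Z_{(n)}$ as the homotopy colimit of the $Z_t$.

Since $P_t\in\D^{\ge1}(S)$, all $Z_t$ lie in $\D^{\ge0}(S)$. The map $Z_t\to Z_{t+1}$ is injective on $H^0$ and zero on $H^i$ for $0<i<n$. This gives (1).

In (2) we have $\Hom(P_t,N)=0$. So the tower $\Hom(Z_t,N)$ has surjective transition maps, and the Milnor sequence gives the factorisation.

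In (3), take $Z=S$. Then $\Hom(Z_0,N)=0=\Hom(P_t[1],N)$. Hence $\Hom(Z_t,N)=0$ for all $t$, and the tower $\Hom(Z_t,N[-1])$ has surjective transition maps. The Milnor sequence applies again.
\end{proof}

Being $n$-split is a condition on all dg modules. It can be tested on a single one.

\begin{Prop}\label{split}
Let $1\le n<\infty$. A coconnective dg ring $S$ is $n$-split if and only if $S_{(n)}$ is discrete.
\end{Prop}

\begin{proof}
Put $W=S_{(n)}$. If $S$ is $n$-split, truncating $W$ gives a triangle $W'\to W\to W''\to W'[1]$ with $W'$ discrete and $W''\in\D^{\ge n}(S)$. The map $W\to W''$ is bijective on $H^i$ for $i>0$, and it is zero by Lemma \ref{kill}(3). So $W$ is discrete.

Conversely, let $W$ be discrete and let $H^i(N)=0$ for $0<i<n$. We construct morphisms $N=N_0\to N_1\to\cdots$ that are bijective on $H^i$ for $i>0$, such that $H^i(N_t)=0$ for $-t<i\le0$. Given $N_t$, its cohomology vanishes in degrees $-t<i<n$. By Lemma \ref{kill}(2), there is a morphism $W^{(I)}[t]\to N_t$ that is surjective on $H^{-t}$. Since $W$ is discrete, the cone can be taken as $N_{t+1}$.

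The homotopy colimit $N''$ lies in $\D^{\ge1}(S)$, and $N\to N''$ is bijective on $H^i$ for $i>0$. Its cocone is the required truncation of $N$.
\end{proof}

\begin{Prop}\label{amplitude}
Let $\varphi:R\to S$ be homological. If $H^i(S)=0$ for $i<0$ and for $i\ge n$, then $\varphi$ is an $n$-epimorphism.
\end{Prop}

\begin{proof}
We only have to show that $S$ is $n$-split. Let $N\in\D(S)$ satisfy $H^i(N)=0$ for $0<i<n$. In $\D(R)$ there is a truncation triangle
$$M'\stackrel{\alpha}{\lra}\varphi_*N\stackrel{\beta}{\lra}M''\lra M'[1],\qquad M'\in\D^{\le0}(R),\quad M''\in\D^{\ge n}(R).$$
Put $L=\varphi_*\varphi^*M'$ and let $\eta:M'\to L$ be the unit. Since $\varphi^*M'\in\Susp(S)$, we have $L\in\D^{\le n-1}(R)$. By adjunction, $\alpha=\alpha'\eta$ for some $\alpha':L\to\varphi_*N$. For degree reasons $\beta\alpha'=0$, so $\alpha'=\alpha r$ for some $r:L\to M'$.

Now $\alpha(r\eta-1)=0$. Thus $r\eta-1$ factors through $M''[-1]$ and is zero. So $M'$ is a summand of $L$. The image of $\varphi_*$ is a localising subcategory, hence closed under summands, and therefore contains $M'$. As $\varphi_*$ is fully faithful, $\alpha$ comes from a truncation of $N$ in $\D(S)$.
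\end{proof}

\subsection{Totalisation of complexes of discrete modules}

In this subsection $S$ is aspherical. We give $\E(S)$ the exact structure of Lemma \ref{exact}(2). For a complex $Y$ over $\E(S)$, let $\ol Y$ be the complex obtained by applying $H^0$ to each term.

\begin{Lem}\label{tot}
The inclusion $\E(S)\to\D(S)$ extends to a triangle functor $F:\K(\E(S))\to\D(S)$ with natural isomorphisms $H^i(FY)\simeq H^i(\ol Y)$. For every morphism $\varphi:R\to S$ from a ring, there is a natural isomorphism $\varphi_*FY\simeq\ol Y$ in $\D(R)$.
\end{Lem}

\begin{proof}
Let $\mathcal A$ be the dg category of homotopically projective discrete dg $S$-modules, with morphism complexes $\tau^{\le0}\Hom_S^\bullet(M,N)$. We identify $H^0\mathcal A$ with $\E(S)$. Since $S$ is aspherical, the projection $p:\mathcal A\to H^0\mathcal A$ is surjective on morphism complexes and has acyclic kernels.

We use one-sided twisted complexes \cite{BK}, with their usual signs, and allow them to be unbounded. An object of $\Tw$ is a family $(M^i)_{i\in\mathbb Z}$ in $\mathcal A$, with morphisms $q^{ji}:M^i\to M^j$ of degree $i-j+1$ for $j>i$ that satisfy the Maurer--Cartan equation. A morphism of degree $d$ is an arbitrary family of morphisms $f^{ji}:M^i\to N^j$ of degree $d+i-j$. Such a component vanishes unless $j-i\ge d$, so compositions involve only finite sums. The dg category $\Tw$ has shifts and cones, and $p$ induces a dg functor from $\Tw$ to complexes over $\E(S)$.

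This dg functor is surjective on morphism complexes, and we claim that the kernels are acyclic. Take a cycle in a kernel. Its components with minimal $j-i$ are cycles in the kernel of $p$, because the $q^{ji}$ raise $j-i$. They are thus boundaries there. Subtracting a boundary from our cycle raises the minimal value of $j-i$. Repeating this gives a sum that is finite in each component, and proves the claim.

Every complex over $\E(S)$ lifts to $\Tw$. Indeed, lift the differentials to cycles $q^{i+1,i}$ and construct the other $q^{ji}$ by induction on $j-i$. At each step the Maurer--Cartan equation prescribes the differential of $q^{ji}$ to be a cycle in the kernel of $p$, and such a cycle is a boundary. Hence $H^0\Tw\to\K(\E(S))$ is a triangle equivalence.

Let $\Phi$ be a dg functor from $\mathcal A$ to dg modules over some dg ring. For $M\in\Tw$, define $\Tot\,\Phi(M)$ as follows. Its elements of degree $d$ are the families $(m^i)$ with $m^i\in\Phi(M^i)^{d-i}$ and $m^i=0$ for $i\ll0$. Its differential is twisted by the $\Phi(q^{ji})$. This is a dg functor on $\Tw$. If all $\Phi(M^i)$ are acyclic, so is $\Tot\,\Phi(M)$, by the same successive approximation starting from the lowest nonzero component. Thus $\Tot$ takes termwise quasi-isomorphisms $\Phi\to\Phi'$ to quasi-isomorphisms.

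Taking $\Phi(M)=M$ defines $F$. Both $\mathcal A$ and $\widetilde R$ live in degrees $\le0$. Therefore
$$M\longleftarrow\tau^{\le0}M\lra H^0(M)$$
are quasi-isomorphisms of dg functors from $\mathcal A$ to dg $\widetilde R$-modules. Totalising them gives $\varphi_*FY\simeq\ol Y$. The case $R=\mathbb Z$ gives the statement on cohomology.
\end{proof}

\begin{Lem}\label{strict}
Let $Y$ be a complex over $\E(S)$.

$(1)$ $Y$ is strictly exact if and only if $\ol Y$ is exact.

$(2)$ If $H^i(\ol Y)=0$ for $i\le0$, there is a chain map $Y\to Y'$ with strictly exact cone, where $Y'$ lies in degrees $\ge1$.
\end{Lem}

\begin{proof}
The functor $H^0$ takes conflations to short exact sequences, which gives one direction of (1). Put $Q^k=F(Y^{\le k})[k]$. Brutal truncation gives triangles
$$Q^{k-1}\lra Y^k\lra Q^k\lra Q^{k-1}[1],$$
and the composite $Y^{k-1}\to Q^{k-1}\to Y^k$ is $\pm d^{k-1}$. If $H^i(\ol Y)=0$ for $i<m$, then $Q^k$ is discrete for $k\le m$, and these triangles are conflations for $k\le m$. This proves (1).

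In (2) it follows that $Q^1$ is a cokernel of $d^0$ in $\E(S)$, and that $H^0(Q^1)=\Coker(\ol{d^0})$. Take $Y'=(Q^1\to Y^2\to Y^3\to\cdots)$ and apply (1) to the cone.
\end{proof}

\begin{Prop}\label{equiv}
The functor $F$ induces a triangle equivalence $\D(\E(S))\to\D(S)$.
\end{Prop}

\begin{proof}
Put $Z^0=S$. Using Lemma \ref{kill} with $n=\infty$, define inductively $X^k=(Z^k)_{(\infty)}$ and triangles
$$Z^k\stackrel{a_k}{\lra}X^k\stackrel{b_k}{\lra}Z^{k+1}\lra Z^k[1].$$
The object $X^k$ is discrete, and $Z^{k+1}\in\D^{\ge0}(S)$ because $H^0(a_k)$ is injective. The maps $d^k=a_{k+1}b_k$ make $X$ a complex over $\E(S)$. Let $e\in H^0(X^0)$ be the class of $a_0$.

Let $N$ be discrete. Then $\Hom(Z^k,N[j])=0$ for $j<0$. This holds for $k=0$, and it passes from $k$ to $k+1$ because $S$ is aspherical. Together with Lemma \ref{kill}(2), it yields exact sequences
\begin{equation}\label{ses}
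0\lra\Hom(Z^{k+1},N)\lra\Hom(X^k,N)\lra\Hom(Z^k,N)\lra0.
\end{equation}
So $(X,e)$ is a coresolution of $H^0$ on $\E(S)$. By Lemmas \ref{cores}(2) and \ref{strict}(1), it remains to show that the morphism $u_0:S\to FX$ given by $e$ is invertible.

Put $V^k=F(X^{\ge k})[k]\in\D^{\ge0}(S)$. There are triangles
$$V^k\stackrel{a'_k}{\lra}X^k\stackrel{b'_k}{\lra}V^{k+1}\lra V^k[1]$$
with $a'_{k+1}b'_k=\pm d^k$, and $a'_0u_0=a_0$. Suppose that $u_k:Z^k\to V^k$ satisfies $a'_ku_k=\pm a_k$. Complete it to a morphism of triangles $(u_k,\pm1,u_{k+1})$. Then $a'_{k+1}u_{k+1}b_k=\pm a_{k+1}b_k$, so $a'_{k+1}u_{k+1}=\pm a_{k+1}$ by (\ref{ses}). This defines $u_k$ for all $k$.

Both $H^0(a_k)$ and $H^0(a'_k)$ are injective with image $\Ker(\ol{d^k})$. Hence every $H^0(u_k)$ is bijective. For $i\ge1$, the triangles show that
$$H^i(Z^k)\simeq\Coker\big(H^{i-1}(X^k)\to H^{i-1}(Z^{k+1})\big),$$
and likewise for $V^k$. By induction on $i$, simultaneously for all $k$, every $H^i(u_k)$ is bijective. Thus $u_0$ is invertible.
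\end{proof}

\subsection{The Grothendieck heart and the proof of Theorem \ref{morita}}

Recall the heart $\G(S)$ from Lemma \ref{heart}. It lies in $\D^{\ge0}(S)$, so the restriction $\Gamma$ of $H^0$ to $\G(S)$ is left exact.

\begin{Prop}\label{groth}
Let $S$ be aspherical.

$(1)$ $\E(S)$ is contained in $\G(S)$ with the induced exact structure. We have $R^i\Gamma\simeq H^i$ for all $i\ge0$, and $\E(S)$ consists of the $\Gamma$-acyclic objects.

$(2)$ Let $c\ge0$ be the least integer with $S\in\D^{\le c}(S)$, and assume that it exists. Then $\Gamma$ has cohomological dimension $c$, and $\D(\E(S))\to\D(\G(S))$ is an equivalence.
\end{Prop}

\begin{proof}
(1) The aisle $\Susp(S)$ is the left orthogonal of $\D^{\ge1}(S)$. So we must show that $\Hom(M,N)=0$ for $M$ discrete and $N\in\D^{\ge1}(S)$. By Proposition \ref{equiv}, we may compute in $\D(\E(S))$. There a morphism $M\to N$ is represented by a chain map $M\to Y$ with $Y\simeq N$. By Lemma \ref{strict}(2), we may assume that $Y$ lies in degrees $\ge1$. The chain map is then zero. Thus $\E(S)\subseteq\G(S)$. The two exact structures agree because both are given by triangles.

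For $Z\in\G(S)$, the cone of $Z\to Z_{(\infty)}$ lies in $\Susp(S)$ and in $\D^{\ge0}(S)$. Hence $Z$ is a subobject in $\G(S)$ of the discrete object $Z_{(\infty)}$. So the $\delta$-functor $(H^i)_{i\ge0}$ is effaceable and coincides with $(R^i\Gamma)_{i\ge0}$. The last assertion follows.

(2) We have $S\in\G(S)\subseteq\D^{\le c}(S)$, so $\Gamma$ has cohomological dimension $c$. By (1) and dimension shifting, every object of $\G(S)$ has a coresolution of length at most $c$ by objects of $\E(S)$. The acyclic objects are closed under extensions, summands and cokernels of monomorphisms. Apply Lemma \ref{exact}(3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{morita}.} Proposition \ref{equiv} and Lemma \ref{tot} show that (1) implies (2). Proposition \ref{groth}(2) gives the last assertion.

Assume (2), and call the equivalence $F$. By Lemma \ref{exact}(1), there are no negative extensions between discrete objects. Write $S\simeq FY$ and consider the triangle
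$$F(Y^{\ge0})\lra S\lra F(Y^{\le-1})\lra F(Y^{\ge0})[1].$$
The second map vanishes because $H^0F(Y^{\le-1})=0$. So $S$ is a summand of $F(Y^{\ge0})$ and is coconnective. \hfill$\square$

\section{Symmetric subcategories and derived recollements}\label{s4}

\subsection{The dg ring of a symmetric subcategory}

In this subsection $\E$ is an $n$-symmetric subcategory of $R\Modcat$, with $n\ge1$. Padding sequences with zeros shows that $\E$ is closed under kernels of epimorphisms and cokernels of monomorphisms. It also contains every module that has a resolution or a coresolution by objects of $\E$. In particular it is closed under summands, and every exact complex over $\E$ is strictly exact.

\begin{Lem}\label{definable}
$\E$ is closed under direct limits and pure submodules. Every $R$-module has a left $\E$-approximation.
\end{Lem}

\begin{proof}
The direct limit of a directed system $(M_\lambda)$ has the standard resolution by the coproducts $\bigoplus_{\lambda_0\le\cdots\le\lambda_k}M_{\lambda_0}$. So $\E$ is closed under direct limits.

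Let $X$ be a pure submodule of $M\in\E$. Write $Q=M/X$ as the direct limit of a directed system $(Q_\lambda,f_{\mu\lambda})$ of finitely presented modules. By purity, each $Q_\lambda\to Q$ lifts to a map $g_\lambda:Q_\lambda\to M$. For any module $N$, put $\widehat N=\varinjlim_\lambda\prod_{\mu\ge\lambda}N$. Then $\widehat M\in\E$.

The maps $x\mapsto(g_\mu f_{\mu\lambda}x)_{\mu\ge\lambda}$ are compatible and define $g:Q\to\widehat M$. The composite $Q\to\widehat M\to\widehat Q$ is the diagonal map. It is a direct limit of split monomorphisms, hence a pure monomorphism. So $g$ is a pure monomorphism too. Iterating this construction gives a coresolution of $X$ by objects of $\E$, and $X\in\E$.

Finally, a class closed under products and pure submodules admits left approximations \cite{RS}. Indeed, every map from a module $N$ to $\E$ factors through a pure submodule of cardinality at most $|N|+|R|+\aleph_0$. One takes the product of a representative set of such maps.
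\end{proof}

\begin{Prop}\label{exist}
There are an $n$-epimorphism $\varphi:R\to S$ and an equivalence $\D(\E)\simeq\D(S)$ that maps $\E$ onto $\E(S)$ and identifies $\D(\E)\to\D(R)$ with $\varphi_*$.
\end{Prop}

\begin{proof}
Choose a left $\E$-approximation $R\to X^0$, and let $e$ be the image of $1$. Inductively, let $X^k\to X^{k+1}$ be the projection onto the cokernel of the preceding map, followed by a left $\E$-approximation. Then $(X,e)$ is a coresolution of the forgetful functor on $\E$.

Put $S=\End^\bullet_R(X)^{\rm op}$ and $F=\Hom^\bullet_R(X,-):\K(\E)\to\D(S)$. By Lemma \ref{cores}, we have $H^i(FY)\simeq H^i(Y)$, and $F$ induces an equivalence $\D(\E)\to\D(S)$. In particular $H^i(S)\simeq H^i(X)$, so $S$ is coconnective.

Next we construct $\varphi$. Let $C$ be the cone of $R\to X$. It fits into a degreewise split exact sequence $0\to X\to C\to R[1]\to0$. By Lemma \ref{cores}(1), $\Hom^\bullet_R(C,Y)$ is acyclic for every complex $Y$ over $\E$. Let $R'$ be the dg subring of $\End^\bullet_R(C)^{\rm op}$ formed by the maps that preserve $X$. Restriction gives $R'\to S$. Passage to the quotient gives a surjection $R'\to R$, whose kernel $\Hom^\bullet_R(C,X)$ is acyclic. Let $\varphi$ be the resulting morphism, with $\widetilde R=\tau^{\le0}R'$. The exact sequence of dg $R'$-modules
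$$0\lra\Hom^\bullet_R(R[1],Y)\lra\Hom^\bullet_R(C,Y)\lra\Hom^\bullet_R(X,Y)\lra0$$
has an acyclic middle term. It therefore gives a natural isomorphism $\varphi_*FY\simeq Y$.

Let $Y$ be a complex over $\E$ with $H^i(Y)=0$ for $0<i<n$. The sequence
$$0\lra\Ker(d^0)\lra Y^0\lra\cdots\lra Y^n\lra\Coker(d^{n-1})\lra0$$
is exact, so $\Ker(d^0)\in\E$. Thus $\tau^{\le0}Y$ is a complex over $\E$. This shows that $S$ is $n$-split.

Suppose that $Y$ has cohomology only in degree $0$. Then $H^0(Y)$ is resolved by $\tau^{\le0}Y$ and lies in $\E$. The maps $Y\leftarrow\tau^{\le0}Y\to H^0(Y)$ are invertible in $\D(\E)$. So $F$ maps $\E$ onto $\E(S)$.

The remaining condition on $\varphi$ says that $\Hom_{\D(\E)}(M,N[i])\to\Hom_{\D(R)}(M,N[i])$ is bijective for $i\le1$ and $M,N\in\E$. It holds by Lemma \ref{exact}(1), since $\E$ is full and closed under extensions.
\end{proof}

\subsection{Proofs of the main results and the corollary}

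\noindent{\bf Proof of Theorem \ref{class}.} Let $\varphi:R\to S$ be an $n$-epimorphism, and let $\E\subseteq R\Modcat$ be the essential image of $\E(S)$. The bijectivity condition for $i<0$ shows that $S$ is aspherical. For $i=0$ it shows that $\E(S)\to\E$ is an equivalence. For $i=1$ it shows that $\E$ is closed under extensions and that the exact structures correspond. Since $\varphi_*$ preserves products and coproducts, $\E$ is closed under both.

Consider an exact sequence $0\to X\to M_n\to\cdots\to M_0\to Y\to0$ with all $M_i\in\E$. Regard $M_n\to\cdots\to M_0$ as a complex $M$ over $\E(S)$ in degrees $0,\dots,n$. By Lemma \ref{tot}, the cohomology of $FM$ is $X$ in degree $0$, is $Y$ in degree $n$, and vanishes elsewhere. As $S$ is $n$-split, there is a truncation $N'\to FM$. Let $N''$ be its cone. Then $N'$ and $N''[n]$ are discrete, and they restrict to $X$ and $Y$. So $\E$ is $n$-symmetric.

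Proposition \ref{equiv} and Lemma \ref{tot} give an equivalence $\D(\E)\simeq\D(S)$ that identifies $\D(\E)\to\D(R)$ with $\varphi_*$. Hence two $n$-epimorphisms with the same $\E$ are equivalent. Conversely, equivalent $n$-epimorphisms have the same $\E$, because $\E$ is the class of modules in $\Img(\varphi_*)$. Proposition \ref{exist} gives surjectivity. \hfill$\square$

\medskip
For $n=1$ we have $S_{(1)}\simeq S$, so $S$ is quasi-isomorphic to a ring $C$ by Proposition \ref{split}. The bijectivity condition then says that $R\to C$ is a ring epimorphism with $\Tor_1^R(C,C)=0$ \cite[Theorem 4.8]{Sc}. This is the classical correspondence.

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} Let $\varphi:R\to S$ correspond to $\E$. Part (2) follows from Theorem \ref{class}. The closure properties in (1) are Lemma \ref{definable}.

By Proposition \ref{split}, $S_{(n)}$ is discrete. Put $W=\varphi_*S_{(n)}$. Lemma \ref{kill}(3), applied to $N[1]$ with $N$ discrete, gives $\Ext^1_R(W,\E)=0$. By Lemma \ref{kill}(2), every $M\in\E$ is a quotient of some $W^{(I)}$. The kernel lies in $\E$ again, so $M$ has a presentation of the stated form. Conversely, a module with such a presentation lies in $\E$ by the definition of $n$-symmetry. \hfill$\square$

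\medskip
We derive Theorem \ref{main} from a result on arbitrary recollements.

\begin{Theo}\label{general}
Let $i_*:\mathscr Y\to\D(R)$ be the left half of a recollement. Suppose that $i_*i^*R$ has cohomology only in degrees $0,\dots,c$, with $c\ge0$ minimal. Then there are a locally finitely presented Grothendieck category $\G$ and a left exact functor $\Gamma:\G\to R\Modcat$ of cohomological dimension $c$ such that $\mathbb R\Gamma:\D(\G)\to\D(R)$ is fully faithful with image $\Img(i_*)$. The functor $\Gamma$ identifies the $\Gamma$-acyclic objects with $R\Modcat\cap\Img(i_*)$, and this subcategory is $(c+1)$-symmetric.
\end{Theo}

\begin{proof}
Choose $\varphi:R\to S$ as in Lemma \ref{epi}. By Proposition \ref{amplitude}, it is a $(c+1)$-epimorphism. So $S$ is aspherical, and $\varphi_*\E(S)=R\Modcat\cap\Img(i_*)$ is $(c+1)$-symmetric by Theorem \ref{class}. Take $\G=\G(S)$ and $\Gamma=H^0\varphi_*$. Proposition \ref{groth} gives the assertions on acyclic objects and on cohomological dimension.

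By Propositions \ref{equiv} and \ref{groth}, the composite
$$\D(\G)\simeq\D(\E(S))\simeq\D(S)\stackrel{\varphi_*}{\lra}\D(R)$$
is fully faithful with image $\Img(i_*)$. By Lemma \ref{tot}, it is given on complexes of $\Gamma$-acyclic objects by applying $\Gamma$ termwise. Since $\Gamma$ has finite cohomological dimension, such complexes compute $\mathbb R\Gamma$ even when they are unbounded \cite[Corollary 10.5.11]{We}. So the composite is $\mathbb R\Gamma$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By \cite[Theorem 2.2]{BMT} (see \cite[Theorem 4.1]{CX}), $G$ is the quotient functor of a recollement whose left half is the inclusion $i_*:\Ker(G)\to\D(B)$. We determine the cohomology of $L=i_*i^*B$.

Write $(-)^\vee=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. We use \cite[Lemma 4.15]{CX}. It states that the canonical chain map
$$\rho:\Hom_A(P,A)\otimes_AT\lra\Hom_A(P,T)$$
is injective, and that the cocone of the unit $B^\vee\to\mathbb R\Hom_A(T,G(B^\vee))$ is $\Coker(\rho)^\vee$. This cocone is $i_*i^!(B^\vee)$. By adjunction,
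\begin{align*}
H^j(L)^\vee&\simeq\Hom_{\D(B)}(i_*i^*B,B^\vee[-j])\\
&\simeq\Hom_{\D(B)}(B,i_*i^!(B^\vee)[-j])\simeq H^j(\Coker\,\rho)^\vee.
\end{align*}
Thus $H^j(L)=0$ if and only if $H^j(\Coker\,\rho)=0$.

The complex $\Coker\,\rho$ lies in degrees $\ge0$, so $H^j(L)=0$ for $j<0$. The complex $\Hom_A(P,T)$ has no cohomology in positive degrees. Hence
$$H^j(\Coker\,\rho)\simeq H^{j+1}(\Hom_A(P,A)\otimes_AT)\qquad\mbox{for }j\ge1,$$
and this vanishes for $j\ge n$. So Theorem \ref{general} applies, with the integer $c$ described in (2). Finally, $B\Modcat\cap\Ker(G)=\E$, which gives (1). \hfill$\square$

\subsection{Examples}

\begin{Bsp}\rm
Let $R$ be commutative and let $U\subseteq{\rm Spec}\,R$ be a quasi-compact open subset. Direct image from $U$ is the left half of a recollement, with $i_*i^*R=\mathbb R\Gamma(U,\mathcal O)$. The sheaf $\mathcal O$ generates the category of quasi-coherent sheaves on $U$, so the $t$-structure generated by $\mathcal O$ is the standard one. Theorem \ref{general} therefore returns this category of sheaves and its global section functor. For noetherian $R$, the relation between the cohomological dimension of $U$ and closure under long exact sequences was studied in \cite{MNTTY}.
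\end{Bsp}

\begin{Bsp}\rm
The dg ring of an $n$-symmetric subcategory can have unbounded cohomology, even for $n=2$ over a finite-dimensional algebra. Let $\Lambda$ be a finite-dimensional algebra with radical $J$. Let $V=\Lambda\oplus\Lambda/J$ as a right $\Lambda$-module, and put $R=\End_\Lambda(V)$. The module $_RV$ is projective, and $V\otimes_\Lambda-$ identifies the projective $\Lambda$-modules with a subcategory $\E$ of $R\Modcat$. This subcategory is closed under extensions, products and coproducts.

A three-term complex $Q$ of projective $\Lambda$-modules is the sum of a contractible complex and one whose differentials vanish modulo $J$. If $V\otimes_\Lambda Q$ is exact in the middle, then so is $Q/JQ$, and the second summand has zero middle term. So $\E$ is $2$-symmetric. Its conflations split, and $\D(\E)$ is the homotopy category of projective $\Lambda$-modules.

Applying $\Hom_\Lambda(-,V)$ to a resolution of $V_\Lambda$ by finitely generated projectives gives a coresolution of the forgetful functor. Hence $H^i(S)\simeq\Ext^i_\Lambda(V,V)$. This is unbounded when $\Lambda$ has infinite global dimension.
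\end{Bsp}

\begin{Bsp}\rm
The negative degrees in Definition \ref{dg}(3) cannot be omitted. Let $k$ be a field and $S=k[x]$, with $x$ in degree $2$ and zero differential. Every object of $\D(S)$ is isomorphic to its cohomology. It follows that $S$ is $3$-split and that the discrete objects are the sums of copies of $k$. The morphism $k\to S$ satisfies the bijectivity condition for $i=0,1$. However, $\Hom_{\D(S)}(k,k[-1])\ne0$. So $S$ is not aspherical, and $\D(S)$ is not equivalent to $\D(k)$.
\end{Bsp}

\end{document}
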